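\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\bsig}{\boldsymbol\sigma}

\begin{document}

\title{Mesoscopic Fluctuations and Transport Anomalies at a Ferromagnetic
Quantum Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conductivity, the tunneling density of states, and the phase relaxation
rate of three-dimensional disordered electrons are determined at the
ferromagnetic quantum critical point. The accepted theory of this point, which
has been regarded as perturbatively exact, is shown to omit a marginal vertex
that describes mesoscopic fluctuations of the spin susceptibility. Including it
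replaces the log-log-normal factor in all three observables by its square root,
and produces a logarithmic correction to the critical susceptibility. The signs
and amplitudes of the anomalies are calculated and related to the specific heat
without adjustable parameters. The thermal relaxation rate does not follow from
the zero-temperature one by scaling: it exceeds the temperature by a divergent
factor.
\end{abstract}

\section{Introduction}

\subsection{Anomalies at the Quantum Ferromagnetic Transition}

In a three-dimensional disordered metal, interactions give the conductivity and
the density of states square-root singularities \cite{AA}. Belitz {\it et al.}
\cite{source,Letter} used scaling arguments to predict that at a ferromagnetic
quantum critical point these turn into
\begin{equation}
\Delta\sigma\propto[T\,g(cL)]^{1/3},\qquad
\Delta N\propto[\epsilon\,g(cL)]^{1/3},\qquad
\tau_{\rm ph}^{-1}\propto\epsilon\,g(cL),
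\label{old}
\end{equation}
with the energy $\epsilon$ and the temperature $T$ interchangeable. Here
$\tau_{\rm ph}^{-1}$ is the phase relaxation rate, $L$ stands for
$\ln(\epsilon_F/T)$ or $\ln(\epsilon_F/\epsilon)$, and $c$ is a constant. The
prefactors, and powers of $L$, were left undetermined. The function $g$ is
\begin{equation}
g(x)=\sum_{n=0}^\infty\frac{x^n}{n!}\Big(\frac23\Big)^{n(n-1)/2},\qquad
g'(x)=g(2x/3),\qquad
\ln g(x)\simeq\frac{(\ln x)^2}{2\theta},
\label{g}
\end{equation}
with $\theta=\ln(3/2)$. We write $\simeq$ if the ratio of two quantities tends
to one, and $\asymp$ if it stays between positive constants. We put
$\hbar=k_B=1$.

Equation (\ref{old}) rests on two coupled integral equations for the diffusons
and the paramagnons \cite{KB92}, which were argued to be exact to all orders in
perturbation theory \cite{I,II}. They yield a specific heat coefficient
proportional to $g(cL)$. They also yield a susceptibility $\chi\propto1/t$
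without logarithmic corrections, with $t$ the distance from criticality. This
theory has remained the standard one \cite{KB14,RMP,KB26}.

\subsection{Mesoscopic Fluctuations}

The spin susceptibility of a given sample differs from its disorder average. In
Refs.~\cite{KB96,I} this difference was represented by a local random mass of
finite variance, which is irrelevant in three dimensions. However, the variance
is not finite. The level correlations of Altshuler and Shklovskii \cite{AS}
imply that it diverges as $T^{-1/2}$, or at $T=0$ as an inverse wavenumber. This
corresponds to correlations that decay as $1/r^2$, which for a correlation
length exponent $\nu=1$ is the marginal case of the Weinrib--Halperin criterion
\cite{WH}. Narozhny, Aleiner, and Larkin \cite{NAL} studied such fluctuations of
the nonlocal susceptibility in two dimensions, as a source of spin droplets in
the paramagnet. We will show that they change the critical behavior already in
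perturbation theory.

\subsection{Results}

Let $H(\ell)$ be the enhancement factor of the specific heat due to paramagnons
with wavenumbers above $k=k_0e^{-\ell}$, where $k_0$ is a microscopic cutoff. In
place of $H\asymp g({\rm const.}\times\ell)$ we find
\begin{equation}
H(\ell)\asymp\big[g(72\,\ell/\pi^2)\big]^{1/2},\qquad
\frac{H'(\ell)}{H(\ell)}\simeq\frac{\ln\ell}{2\theta\ell}.
\label{H}
\end{equation}
The two expressions differ by more than any power of $\ell$, whatever the
constant. The wavenumber of a paramagnon with relaxation rate $\epsilon$ is
given by
\begin{equation}
q_\epsilon^3\simeq\frac{2\pi^3}{\theta}\,N_F\,\epsilon\,H(L/3)\,\frac{\ln L}{L},
\label{qeps}
\end{equation}
with $N_F$ the density of states per spin. With $\sigma_0$ the conductivity at
$T=0$, Eq.~(\ref{old}) is replaced by
\begin{align}
\sigma(T)-\sigma_0&\simeq\frac{8\,\Gamma(1/3)\,\zeta(1/3)}{9\pi^2}\,e^2q_T
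\approx-0.235\,e^2q_T,\label{sigma}\\
\frac{N(\epsilon)-N(0)}{N(0)}&\simeq-\frac{3}{2\pi^2}\,
\frac{e^2q_\epsilon}{\sigma_0},\label{dos}\\
\tau_{\rm ph}^{-1}(\epsilon,T=0)&\simeq\frac{q_\epsilon^3}{8\pi^2N_F},
\label{rate0}\\
\tau_{\rm ph}^{-1}(\epsilon=0,T)&\simeq\pi T\,H(L/2).\label{rateT}
\end{align}

We use the model of Refs.~\cite{I,II} and, like them, a perturbative
renormalization group. Section 2 identifies the marginal terms by power
counting, and Sec.~3 evaluates them and derives a flow equation. The asymptotics
of that equation are proven in the Appendix. The observables are calculated in
Sec.~4, and the limits of the treatment are stated in Sec.~5.

\section{Effective action and marginal terms}

\subsection{Model}

The exchange field $\bM$ is coupled to a nonlinear sigma model \cite{Fin,I},
\begin{equation}
S=\frac{\pi N_F}{4}\int d\mathbf x\,
\Tr\big[D(\nabla Q)^2-4(\hat\epsilon+i\bM\cdot\bsig)Q\big]
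+N_F\sum_\alpha\int d\mathbf x\,d\tau\,
\big[t_0(\bM^\alpha)^2+a_2(\nabla\bM^\alpha)^2\big].
\label{action}
\end{equation}
Here $D=\sigma_0/2e^2N_F$, and $\hat\epsilon$ is the diagonal matrix of
fermionic Matsubara frequencies. $Q$ is a matrix in spin, replica, and frequency
space. In blocks of positive and negative frequency,
\begin{equation}
Q=\begin{pmatrix}\sqrt{1-WW^\dagger}&W\\
W^\dagger&-\sqrt{1-W^\dagger W}\end{pmatrix}.
\end{equation}
The diffuson $W^{\alpha\beta}_{\epsilon_1\epsilon_2}$ has
$\epsilon_1>0>\epsilon_2$, and there are $\Omega/2\pi T$ such pairs with a given
$\Omega=\epsilon_1-\epsilon_2$. As in Ref.~\cite{II}, the particle-particle
channel and the spin-singlet interaction are omitted.

The Gaussian part of the sigma model is
$(\pi N_F/2)\tr W^\dagger(Dk^2+\Omega)W$. For $|\omega|\ll Dk^2$, each component
of $\bM$ has the propagator $\cM/2N_F$, with
\begin{equation}
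\cM(k,\omega)=\frac{1}{u(k)+|\omega|/Dk^2}=\frac{Dk^2}{\Gamma_k+|\omega|},
\qquad\Gamma_k=Dk^2u(k).
\label{M}
\end{equation}
We take $u(k)$ to be the fully renormalized static vertex. At criticality it is
of order $k/N_FD$, up to logarithms \cite{KB96}. Below,
$\int_q=\int d^3q/(2\pi)^3$.

\subsection{Power Counting}
\label{count}

The dimensionless conductance $\cG=N_FD/k$ diverges as $k\to0$. We keep all
terms of order $\cG^0$, including their logarithms.

Measure lengths in units of $1/k$, and frequencies and $\bM$ in units of $Dk^2$.
The sigma model action is then proportional to $\cG$. When $Q$ is integrated
out, a term with $j$ diffuson loops therefore carries a factor $\cG^{1-j}$.
Critical paramagnons have frequencies $\Gamma_k\sim1/\cG$, so each time integral
contributes a factor $\cG$, and Eq.~(\ref{M}) gives $\bM\sim\cG^{-1/2}$.

A $p$-th disorder cumulant contains $p$ replica sums and $p$ time integrals. A
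vertex of this kind, with $n$ fields and $r$ explicit powers of the frequency,
is of order
\begin{equation}
\cG^{\,(1-j-r)+(p-n/2)}.
\end{equation}
There are three restrictions:
\begin{itemize}
\item Spin rotation invariance in each replica requires $n\ge2p$.
\item Connecting $p$ replicas requires $j\ge p-1$.
\item $W=0$ is an exact saddle point for any static $\bM$, so $j+r\ge1$.
\end{itemize}
The exponent is thus never positive, and it vanishes only if $n=2p$ and $j+r=1$.
This leaves
\begin{equation}
(p,j,r)=(1,0,1),\qquad(1,1,0),\qquad(2,1,0).
\end{equation}
The first vertex is the damping in Eq.~(\ref{M}), and the second is the term
$u(k)\propto k$. The third is absent from the integral equations of
Ref.~\cite{II}. Among the local terms with finite coefficients, only $t_0$ is
relevant and all others are irrelevant \cite{KB96}.

At a given scale, the critical paramagnons therefore form a Gaussian field whose
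static vertex has a quenched Gaussian random part $\delta u$. Every remaining
paramagnon loop at that scale carries a power of the dimensionless variance of
$\delta u$, which we will call $\lambda$. This counting takes all wavenumbers to
be comparable. Logarithms come from subdiagrams with wavenumbers $q\gg k$, which
we consider next.

\subsection{Renormalization of the Diffusons}
\label{hard}

Let $Q$ vary on the scale $1/k$, and $\bM$ on the scale $1/q\ll1/k$. The part of
$\bM\cdot\bsig$ that connects the two eigenspaces of $Q$ is a source for
diffusons with propagator $1/Dq^2$. Integrating these out gives the action
density
\begin{equation}
\frac{\pi N_F}{2Dq^2}\,
\Tr\big[(\bM\cdot\bsig)^2-Q\,(\bM\cdot\bsig)\,Q\,(\bM\cdot\bsig)\big].
\label{QMQM}
\end{equation}
For $W=0$ this is the damping term. Corrections carry additional factors of
$k^2/q^2$ or $\Omega/Dq^2$, and cause only finite renormalizations. We now
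average over the short-wavelength $\bM$. To second order in $W$ only the first
two cumulants contribute.

The first cumulant is
$-(\pi^2N_FT/2)\sum_{\omega,\alpha,a}v(\omega)
\Tr[Q\sigma^aI^\alpha_\omega Q\sigma^aI^\alpha_{-\omega}]$. Here
$I^\alpha_\omega$ shifts the frequency by $\omega$ in replica $\alpha$, and
\begin{equation}
v(\omega)=\frac{1}{2\pi N_F}\int_{q>k}\frac{1}{\Gamma_q+|\omega|}.
\label{v}
\end{equation}
Expanding one factor of $Q$ to second order replaces $\Omega$ by
$\Omega+\Sigma(\epsilon_1)+\Sigma(|\epsilon_2|)$ in all diffusons, with
\begin{equation}
\Sigma(\epsilon)=3\pi T\sum_\omega v(\omega)\,{\rm sgn}(\epsilon+\omega)
=3\pi T\sum_{|\omega|<\epsilon}v(\omega).
\label{Sigma}
\end{equation}
Expanding both factors to first order gives a ladder term, which acts only for
$\alpha=\beta$. We need it only for the triplet components $W=W^c\sigma^c$,
since the singlet does not couple to a static $\bM$. Its spin factor follows
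from $\sum_a\sigma^a\sigma^c\sigma^a=-\sigma^c$.

The second cumulant also requires $\alpha=\beta$. It comes from the part of
Eq.~(\ref{QMQM}) that is linear in $W^c$,
\[
-\frac{2\pi iN_F}{Dq^2}\,\varepsilon_{abc}\,W^c_{\epsilon_1\epsilon_2}
\sum_\omega\varphi_{\epsilon_1}(\omega)\,M^a_{-\omega}M^b_{\omega-\Omega},
\qquad
\varphi_{\epsilon_1}(\omega)=\tfrac12\big[{\rm sgn}(\epsilon_2+\omega)
-{\rm sgn}(\epsilon_1-\omega)\big],
\]
and from its counterpart with $W^\dagger$. Together, the ladder and the second
cumulant add to the replica-diagonal triplet vertex the matrix
\begin{align}
K(\epsilon_1,\epsilon_1')&=2\pi T\big[v(\epsilon_1-\epsilon_1')
-A(\epsilon_1,\epsilon_1')\big],\label{K}\\
A(\epsilon_1,\epsilon_1')&=\frac{2T}{N_F}\sum_\omega\int_{q>k}
\frac{\varphi_{\epsilon_1}(\omega)\,\varphi_{\epsilon_1'}(\omega)}
{(\Gamma_q+|\omega|)(\Gamma_q+|\omega-\Omega|)}.\label{A}
\end{align}

Spin conservation provides a check. Modes with $\Gamma_q\gg\Omega$ give $A=4v$.
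In the mode that is uniform in $\epsilon_1$, which is the spin density, $\Omega$
is then multiplied by $1+3v+v-4v=1$. (A similar cancellation is known in clean
systems \cite{CM}.) Time dependent spin rotations transform this frequency term
into the coupling of $Q$ to the long-wavelength $\bM$. That coupling therefore
has no logarithmic renormalization either, in agreement with Ref.~\cite{II}.

We put $T=0$ from here until Sec.~4, and define
\begin{equation}
H(\ell)=1+3v(0),\qquad\text{so that}\qquad
H'(\ell)=\frac{3k^3}{4\pi^3N_F\Gamma_k}=\frac{3k}{4\pi^3N_FD\,u(k)}.
\label{Hprime}
\end{equation}
We treat $H$ and $H'$ as slowly varying in $\ell$, with relative errors of order
$H'/H$. The solution will confirm this.

At a frequency $\Omega\gg\Gamma_k$, the integral (\ref{v}) is cut off at the
wavenumber $q_\Omega$ defined by $\Gamma_{q_\Omega}=\Omega$. A diffuson with
wavenumber $k$ has $H\Omega\sim Dk^2$, and Eq.~(\ref{Hprime}) then gives
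$q_\Omega^3\sim N_FDk^2H'/H$. Hence
$\ln(k_0/q_\Omega)=2\ell/3+O(\ln(H/H'))$. At this scale the diffuson dressed
with $\Sigma$ is
\begin{equation}
\cD_p=\frac{1}{Dp^2+H_-\Omega},\qquad H_-\equiv H(2\ell/3).
\end{equation}
Static paramagnons thus produce $H(\ell)$, while the diffuson's frequency is
multiplied by $H(2\ell/3)$ only. The ratio $\varrho=H_-/H$ will turn out to
vanish as $\ell\to\infty$.

\section{Feedback of mesoscopic fluctuations on the critical behavior}

The integrals in this section reduce to $B(k,\Omega)=\int_p\cD_p\cD_{p+k}$. In
real space this is $e^{-2\mu r}/(4\pi Dr)^2$, with $\mu^2=H_-\Omega/D$. Its
frequency integral is $1/(32\pi^2DH_-r^4)$, and the Fourier transform of
$r^{-4}$ is ${\rm const.}-\pi^2k$. Therefore
\begin{equation}
B(k,0)=\frac{1}{8D^2k},\qquad
\int_0^\infty d\Omega\,\big[B(k,\Omega)-B(0,\Omega)\big]=-\frac{k}{32DH_-}.
\label{B}
\end{equation}
The last integral converges at both ends and is dominated by
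$H_-\Omega\sim Dk^2$, which justifies treating $H_-$ as a constant in it.

\subsection{The Random Vertex}

Consider static fields $\bM^\alpha(\mathbf x)$, and leave out $K$ for the
moment. The integral over $W$ adds to the action
\begin{equation}
\sum_{\alpha\beta}\sum_{\Omega>0}\frac{\Omega}{2\pi T}\,
\Tr\ln\big[\cD^{-1}+i\bM^\alpha\cdot\bsig_L-i\bM^\beta\cdot\bsig_R\big],
\label{free}
\end{equation}
where $\bsig_L$ and $\bsig_R$ multiply $W$ from the left and from the right.
Terms that contain only one of the two fields vanish in the replica limit. The
first surviving term is quartic, with four orderings of type
$\alpha\alpha\beta\beta$ and two of type $\alpha\beta\alpha\beta$. With
subscripts denoting positions, it reads
\[
-\sum_{\alpha\beta}\int_0^\infty\frac{\Omega\,d\Omega}{(2\pi T)^2}
\int_{1234}\cD_{12}\cD_{23}\cD_{34}\cD_{41}
\big[4(\bM_1^\alpha\!\cdot\!\bM_2^\alpha)(\bM_3^\beta\!\cdot\!\bM_4^\beta)
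+2(\bM_1^\alpha\!\cdot\!\bM_3^\alpha)(\bM_2^\beta\!\cdot\!\bM_4^\beta)\big].
\]
The same term results from averaging over a random action
$(N_F/T)\int_{12}\delta u_{12}\,\bM_1\cdot\bM_2$ with covariance
\begin{equation}
\overline{\delta u_{12}\,\delta u_{34}}=\int_0^\infty
\frac{\Omega\,d\Omega}{\pi^2N_F^2}
\big[\cD_{12}\cD_{23}\cD_{34}\cD_{41}+\cD_{12}\cD_{24}\cD_{43}\cD_{31}
+\cD_{13}\cD_{32}\cD_{24}\cD_{41}\big].
\label{cov}
\end{equation}
For uniform fields, $H_-=1$, and $T>0$, this gives a variance
$(6T/\pi N_F^2V)\sum_{\Omega>0}\Omega\int_p\cD_p^4$ in a volume $V$. That is the
relative variance of the Pauli susceptibility which follows from the level
correlation function $(2\pi^2V)^{-1}{\rm Re}\int_p(Dp^2-i\omega)^{-2}$ of
Ref.~\cite{AS}, as it must be.

Scattering off $\delta u$ changes $u(k)$ by $-\int_q\Delta(k,q)/u(q)$, where
\begin{equation}
\Delta(k,q)=\int_0^\infty\frac{\Omega\,d\Omega}{\pi^2N_F^2}\int_p
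\big[\cD_p^2\cD_{p+k}(\cD_{p+q}+\cD_{p-q})
+\cD_p\cD_{p+k}\cD_{p+q}\cD_{p+k+q}\big].
\label{Delta}
\end{equation}
At $k=0$ the integral over $p$ equals $\partial_\Omega^2B(q,\Omega)/2H_-^2$.
Integrating by parts, we find
\begin{equation}
\Delta(0,q)=\frac{1}{16\pi^2N_F^2D^2H_-^2\,q}.
\label{Delta0}
\end{equation}
The dimensionless variance mentioned in Sec.~\ref{count} is
\begin{equation}
\lambda=\frac{k^3\,\Delta(0,k)}{2\pi^2\,u(k)^2}.
\label{lambda}
\end{equation}
Since $u\propto k$, it contains no power of $k$.

\subsection{The Average Vertex}

The term $u(k)\propto k$ comes from the interactions among the replica-diagonal
triplet diffusons, which were left out of Eq.~(\ref{free}). Without
interactions, these diffusons have the vertex
$\cO=\cD^{-1}+2i\bM\cdot\mathbf S$, with $\mathbf S$ the spin-1 matrices. At
fixed $\Omega$ the interactions form a matrix in $\epsilon_1$ and $\epsilon_1'$,
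which we split into two parts.

The first part is constant, and hence of rank one. It consists of
$2\pi T[v(\Omega)-4v(\Omega)]$ from Eq.~(\ref{K}), and of $2\pi T/u(p)$ from
integrating out the long-wavelength $\bM$ at frequency $\Omega$. Its nonzero
eigenvalue $R\simeq\Omega/u(p)$ exceeds $\cO$ by a factor of order $\cG$. It
therefore contributes
\[
\Tr\ln(1+R\,\cO^{-1})=-\Tr\ln\cO+{\rm const.}+O(1/\cG).
\]

The remainder is
\[
\tilde K=2\pi T\big[v(\epsilon_1-\epsilon_1')-v(\Omega)\big]
-2\pi T\big[A-4v(\Omega)\big].
\]
The second bracket is $O(H')$ everywhere, with $H'$ taken at $2\ell/3$. Indeed,
by Eq.~(\ref{Hprime}) the measure $(2\pi N_F)^{-1}\int_q$ equals
$\int d\Gamma\,H'/9$. The integrand is $O(\Omega/\Gamma^2)$ for
$\Gamma\gg\Omega$, and $O(\Omega^{-1}\ln(\Omega/\Gamma))$ for
$\Gamma\ll\Omega$. The first bracket behaves as
$(H'/9)\ln(\Omega/|\epsilon_1-\epsilon_1'|)$, which is square integrable. The
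Hilbert--Schmidt norm of $\tilde K$ is thus $O(H'\Omega)\ll H_-\Omega$. Its
second and higher powers can be neglected, and so can its cross terms with the
rank-one part. Its trace, however, involves the static limit of $v$:
\begin{equation}
\tr\tilde K=\Omega\,[v(0)-v(\Omega)+O(H')]\simeq\tfrac13\,\Omega\,(H-H_-).
\end{equation}

The contribution to the action is therefore, per replica,
\begin{equation}
\sum_{\Omega>0}\Big[-\Tr\ln\cO+\tfrac13\,\Omega\,(H-H_-)\Tr\cO^{-1}\Big].
\label{oneloop}
\end{equation}
Since $\tr S^aS^b=2\delta_{ab}$, the quadratic part of $\Tr\ln\cO$ is
$4B(k,\Omega)|\bM_k|^2$. That of $\Tr\cO^{-1}$ follows by applying
$H_-^{-1}\partial_\Omega$. Integrating by parts and using Eq.~(\ref{B}), we
obtain at the critical point $u(0)=0$
\begin{equation}
u(k)=\frac{k}{16\pi N_FD}\left[\frac{1}{H_-}+\frac{H-H_-}{3H_-^2}\right].
\label{u}
\end{equation}

The first term is the one kept in Refs.~\cite{KB92,II}. The second can be
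checked by a separate calculation from Eq.~(\ref{Delta}). For $k\ll q$ we put
$\cD_{p\pm q}=1/Dq^2$ and use
$\int_p\cD_p^2\cD_{p+k}=-\partial_\Omega B/2H_-$. The part of $\Delta$ that is
nonanalytic in $k$ is then $-k/(32\pi^2N_F^2D^2H_-^2q^2)$. The paramagnons with
$k<q<q_\Omega$ are static on the time scale of the diffusons, and they change
$u(k)$ by
\[
\frac{k}{32\pi^2N_F^2D^2H_-^2}\int_{k<q<q_\Omega}\frac{1}{q^2u(q)}
=\frac{k}{16\pi N_FD}\,\frac{H-H_-}{3H_-^2}.
\]
This reproduces the second term, and identifies it as elastic scattering of
paramagnons by the mesoscopic fluctuations.

\subsection{Flow Equation and Critical Exponents}

If the second term in Eq.~(\ref{u}) is dropped, Eq.~(\ref{Hprime}) becomes
$H'=(12/\pi^2)H_-$. This is solved by $H=g(12\ell/\pi^2)$, which is the earlier
result. That solution is not self-consistent. On it, the dropped term exceeds
the retained one by a factor proportional to $\ell/\ln\ell$, and the expansion
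parameter $\lambda$ stays at the value $8/\pi^2$.

With both terms, Eqs.~(\ref{Hprime}), (\ref{lambda}), and (\ref{u}) give
\begin{equation}
H'(\ell)=\frac{36}{\pi^2}\,\frac{H(2\ell/3)^2}{H(\ell)+2H(2\ell/3)},
\qquad
\lambda=\frac{72}{\pi^2}\,\frac{\varrho^2}{(1+2\varrho)^2}
=\frac{2H'}{H+2H_-}.
\label{flow}
\end{equation}
The neglected paramagnon loops are of relative order $\lambda$. The slow
variation of $H$, and the shift of the argument of $H_-$, cause relative errors
of order $\lambda\ln(1/\lambda)$. Both are $O(\varrho)$.

In the Appendix we prove that Eq.~(\ref{flow}) implies Eq.~(\ref{H}), and that
this remains true in the presence of such errors. It follows that
\begin{equation}
\lambda\simeq\frac{72}{\pi^2}\,\varrho^2\simeq\frac{\ln\ell}{\theta\,\ell}
\longrightarrow0.
\label{lamasym}
\end{equation}
The expansion is thus asymptotically controlled. The square root in
Eq.~(\ref{H}) arises because for $\varrho\to0$ it is $H^2$ that obeys the
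differential equation for $g$.

A small distance $t$ from criticality changes $u(q)$ by a running mass
$t(\ell)$. Varying $-\int_q\Delta(0,q)/u(q)$ gives $dt/d\ell=\lambda t$. The
accompanying change of $H_-$ is proportional to $t/q_\Omega\sim tk^{-2/3}$, and
its integral over $k$ contains no logarithm. Since $\int\lambda\varrho\,d\ell$
converges, Eq.~(\ref{flow}) yields $t(\ell)\asymp tH(\ell)^2$. The flow stops at
the inverse correlation length $k=1/\xi$, where $t(\ell)\sim u(k)$. Hence
\begin{equation}
\chi^{-1}\asymp t\,g\Big(\frac{72}{\pi^2}\ln\frac1t\Big),\qquad
\xi^{-1}\asymp t\,H^2H'\big|_{\ell=\ln(1/t)}.
\label{chi}
\end{equation}
In terms of the scale dependent exponents of Ref.~\cite{source}, with $b$ the
length rescaling factor and up to powers of $\ln b$ in the observables,
\begin{equation}
z=3+\frac12\,\frac{\ln g(\ln b)}{\ln b},\qquad
\frac1\nu=1+\frac32\,\frac{\ln g(\ln b)}{\ln b}.
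\end{equation}
In the earlier theory both coefficients were equal to one.

\section{Conductivity, density of states, and relaxation rates}

According to Eq.~(\ref{Hprime}), $q_\epsilon^3=(4\pi^3/3)N_F\epsilon H'(\ell)$
with $\ell=L/3+O(\ln^2L)$. Together with Eq.~(\ref{H}) this gives
Eq.~(\ref{qeps}). In convergent integrals dominated by $q\sim q_\epsilon$ we may
put $\Gamma_q=\epsilon\,(q/q_\epsilon)^3$. At these wavenumbers
$Dq^2\gg H\epsilon$, so $\Sigma$ and $K$ drop out of the diffusons. The coupling
to $\bM$ has no singular renormalization, and further loops carry factors of
$\lambda$ or $1/\cG$. The one-loop expressions, evaluated with Eq.~(\ref{M}),
therefore give the leading terms including their amplitudes.

We start with the conductivity. The interaction correction \cite{AA,AAG}, for
three triplet channels with interaction $-\cM/2N_F$ each, is
\begin{equation}
\delta\sigma=\frac{2e^2}{\pi}\int_{-\infty}^\infty d\omega\,
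\frac{\partial}{\partial\omega}\Big[\omega\coth\frac{\omega}{2T}\Big]\,
{\rm Im}\int_q\frac{D^2q^2}{(Dq^2-i\omega)^3}\,\frac{Dq^2}{\Gamma_q-i\omega}.
\end{equation}
Since $\int_0^\infty dx/(1+x^6)=\pi/3$, the imaginary part of the wavenumber
integral is $q_{|\omega|}/6\pi\omega$. Subtracting the value at $T=0$ leaves
\begin{equation}
\sigma(T)-\sigma_0\simeq\frac{2e^2q_T}{3\pi^2}\int_0^\infty dx\,x^{-2/3}\,
\frac{d}{dx}\,\frac{2x}{e^x-1}.
\end{equation}
The integral equals $\frac43\Gamma(\frac13)\zeta(\frac13)$, which gives
Eq.~(\ref{sigma}). The region $Dq^2\sim HT$ contributes only $T^{1/2}$ times
logarithmic factors.

The density of states follows from
$\langle Q_{\epsilon\epsilon}\rangle=1-\frac12\langle WW^\dagger
\rangle_{\epsilon\epsilon}$, with the induced diffuson
$W=2i\bM\cdot\bsig/Dq^2$. At a Matsubara frequency $\epsilon$,
\begin{equation}
\frac{\delta N}{N}=\frac{3}{2\pi N_F}\int_\epsilon^\infty d\omega\int_q
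\frac{1}{Dq^2(\Gamma_q+\omega)}
\simeq{\rm const.}-\frac{\sqrt3\,q_\epsilon}{2\pi^2N_FD},
\end{equation}
where we used $\int_0^\infty dx/(1+x^3)=2\pi/3\sqrt3$. Continuing
$\epsilon\to-i\epsilon$ and taking the real part supplies a factor
$\cos(\pi/6)$. This gives Eq.~(\ref{dos}).

The phase relaxation rate is the real part of the continued self-energy, and the
quasiparticle rate is $\tau_{\rm QP}^{-1}=\tau_{\rm ph}^{-1}/H(L/3)$ \cite{II}.
At $T=0$, Eq.~(\ref{Sigma}) gives
$\Sigma(\epsilon)=(3/2\pi N_F)\int_q\ln(1+\epsilon/\Gamma_q)$. With
$\int_0^\infty dy\,\ln(1+y^{-2})=\pi$ we obtain
\begin{equation}
\tau_{\rm ph}^{-1}=\frac{3}{4\pi N_F}\int_q
\ln\Big(1+\frac{\epsilon^2}{\Gamma_q^2}\Big)
\simeq\frac{q_\epsilon^3}{8\pi^2N_F},\qquad
\tau_{\rm QP}^{-1}(\epsilon)\simeq\frac{\pi}{4\theta}\,\epsilon\,\frac{\ln L}{L}.
\label{QP0}
\end{equation}
The form $\epsilon\ln L/L$ appears in Ref.~\cite{Letter} with an undetermined
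coefficient. We find that the coefficient is universal.

Finally, let $T>0$. The terms with $\omega\ne0$ in Eq.~(\ref{Sigma}) are cut off
at $q_T$ and contribute $O(TH(L/3))$. The term with $\omega=0$ is cut off only
by the mass $Dm^2$ that it gives to the diffusons. Thus
\begin{equation}
Dm^2=6\pi T\,v(0)\simeq2\pi T\,H(\ell_m),\qquad
\ell_m=\ln(k_0/m)=L/2+O(\ln^2L).
\end{equation}
This term exceeds the others by a factor $1/\varrho(L/2)$. The mass is that of
the diffuson with $\alpha\ne\beta$, which controls conductance fluctuations, and
half of it is the rate (\ref{rateT}). With Eq.~(\ref{lamasym}),
\begin{equation}
\tau_{\rm QP}^{-1}(T)\simeq\frac{\pi T}{\varrho(L/2)}
\simeq6\,T\,\Big(\frac{\theta L}{\ln L}\Big)^{1/2}.
\label{QPT}
\end{equation}

Here we have used the zero-temperature $u(q)$ for $q\gg m$. We must check that
the thermal shift of $u$ is positive and not of larger order than $u(m)$. The
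static part of the ladder in Eq.~(\ref{K}) is $2\pi Tv(0)=Dm^2/3$ times the unit
matrix. Replica-diagonal triplets therefore have the mass $4Dm^2/3$. Keeping
this to all orders turns the leading term of Eq.~(\ref{oneloop}) into
\[
N_F\,u(k,T)={\rm const.}+\frac{1}{\pi^2T}\int_0^\infty\Omega\,d\Omega\,
\Big[B\big|_{\mu^2\to\mu^2+4m^2/3}-B\big|_{\mu^2\to\mu^2+m^2}\Big].
\]
The bracket is negative in real space, so $u(k,T)$ is smallest at $k=0$, where
$B=1/8\pi D^2\mu$. Subtracting the value at $T=0$ gives
\begin{equation}
u(0,T)\simeq\frac{16}{\pi}\Big[\Big(\frac43\Big)^{3/2}-1\Big]\,u(m,T=0)>0,
\end{equation}
as required. This shift is of order $T^{1/2}$ up to logarithms, so it is also
negligible at $q_T\sim T^{1/3}$ and does not affect Eq.~(\ref{sigma}).

\section{Discussion}

The power laws of Refs.~\cite{source,Letter} survive, but the factors that
multiply them change. The diffusons that make the average susceptibility
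nonanalytic also produce sample-specific fluctuations of the same order.
Scattering off these fluctuations stiffens the paramagnons. This slows the
growth of the specific heat, and it drives the relative strength of the
fluctuations to zero.

The signs in Eqs.~(\ref{sigma}) and (\ref{dos}) mean that the conductivity rises
on cooling and that the density of states has a peak at zero bias. The
amplitudes can be tested without knowing $H$. A paramagnon mode with
$\Gamma_q\gg T$ adds $\pi T/3\Gamma_q$ to the specific heat, so
$C\simeq(2\pi^2/3)N_FT\,H(L/3)$ per unit volume. Equation (\ref{Hprime}) then
gives
\begin{equation}
q_T^3\simeq-6\pi T^2\,\frac{d(C/T)}{dT}
\simeq\frac{3\pi}{\theta}\,C\,\frac{\ln L}{L}.
\end{equation}
The specific heat thus fixes the anomalies. The first of these two relations
requires only that $H$ vary slowly and that $\lambda$ be small. Moreover, the
ratio of $\Delta\sigma(T)/\sigma_0$ to the zero-temperature $\Delta N/N$ at
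$\epsilon=T$ tends to
$\frac{16}{27}\Gamma(\frac13)|\zeta(\frac13)|\approx1.55$.

Equations (\ref{QP0}) and (\ref{QPT}) show that energy and temperature are not
interchangeable in the relaxation rates. At $T=0$ the ratio
$\tau_{\rm QP}^{-1}/\epsilon$ vanishes logarithmically, as in a marginal Fermi
liquid \cite{MFL}. At $T>0$ the ratio $\tau_{\rm QP}^{-1}/T$ diverges, owing to
thermal paramagnons with wavenumbers between $T^{1/2}$ and $T^{1/3}$.

Interaction corrections with a critical paramagnon have been calculated before
by Paul {\it et al.} \cite{Paul}, and sigma models coupled to critical bosons
have been studied in two dimensions \cite{NBR,WLF}. Those works use a static
boson vertex that is analytic in the wavenumber, and so describe regimes other
than the one considered here.

We close with the limits of our treatment.
\begin{enumerate}
\item The flow equation is derived by perturbative field theory. Only its
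solution is mathematically rigorous.
\item Every initial condition of Eq.~(\ref{flow}) leads to $\lambda\to0$.
Early in the flow, however, $\lambda$ need not be small, and the equation is
then uncontrolled. What we have established is an attractive weak-coupling
regime.
\item Nonperturbative rare regions \cite{NAL,rare} are not included, just as in
Refs.~\cite{I,II}. Neither is the particle-particle channel.
\item The asymptotic forms need very large $L$. For a comparison with present
experiments, the effective exponents of Ref.~\cite{KB14} should be recalculated
with the second term of Eq.~(\ref{u}) included. We have not done this.
\end{enumerate}

\appendix
\section{Solution of the flow equation}

The linear equation for $g$ is classical \cite{dB,KM}. Here we treat the
nonlinear equation with an error term. Put $a=2/3$, $\kappa=72/\pi^2$, and
$f(\varrho)=\kappa\varrho^2/[2(1+2\varrho)]$. Let $H$ be positive, continuous,
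and nondecreasing on $[a\ell_0,\infty)$. For $\ell\ge\ell_0>0$, let it be
continuously differentiable with
\begin{equation}
\frac{H'}{H}=f(\varrho)\,(1+\delta),\qquad
\varrho(\ell)=\frac{H(a\ell)}{H(\ell)},\qquad
|\delta(\ell)|\le\min\Big\{\frac1{20},\ C_0\big(\varrho+\ell^{-1/4}\big)\Big\},
\end{equation}
for some constant $C_0$. Equation (\ref{flow}) is the case $\delta=0$. We prove
Eq.~(\ref{H}) in four steps.

\medskip\noindent{\it Step 1: $\varrho$ decays.}
Choose $C_1$ so large that $\varrho<C_1\ell^{-1/4}$ on $[\ell_0,\ell_0/a]$.
Suppose that equality first occurs at some larger $\ell$. There
$(\ln\varrho)'\ge-1/4\ell$ and $\varrho(a\ell)\le a^{-1/4}\varrho(\ell)$. The
function $f$ is increasing, $f(s\varrho)\le s^2f(\varrho)$ for $s\ge1$, and
$f(\varrho)\ge\kappa\varrho^2/6$ for $\varrho\le1$. Hence
\[
(\ln\varrho)'=a\,\frac{H'}{H}(a\ell)-\frac{H'}{H}(\ell)
\le\big(1.05\sqrt a-0.95\big)f(\varrho)
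\le-0.015\,\kappa\,C_1^2\,\ell^{-1/2}.
\]
For large $C_1$ this is a contradiction. So $\varrho=O(\ell^{-1/4})$, and
$Y=H^2$ obeys
\begin{equation}
Y'(\ell)=\kappa\,Y(a\ell)\,[1+E(\ell)],\qquad E=O(\ell^{-1/4}).
\label{Y}
\end{equation}

\medskip\noindent{\it Step 2: properties of $g$.}
Let $s=\ln\ell$, $x=\kappa\ell$, and $y(s)=xg'(x)/g(x)$. Then $y$ is the mean of
$n$ with respect to the weights $w_n=x^na^{n(n-1)/2}/n!$. The ratio
$w_{n+1}/w_n=xa^n/(n+1)$ is multiplied by less than $a$ at each step in $n$. The
weights therefore have Gaussian tails about their maximum $n_*$, uniformly in
$x$, and $\theta n_*+\ln n_*=s+O(1)$. It follows that $y\simeq s/\theta$, and
that the variance of $n$ is bounded. From $g'(x)=g(ax)$ we have
$y(s-\theta)=xg''/g'=\langle n(n-1)\rangle/\langle n\rangle$, so
\begin{equation}
y(s)-y(s-\theta)=1-{\rm Var}(n)/y(s)\longrightarrow1.
\label{ydiff}
\end{equation}

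\medskip\noindent{\it Step 3: comparison with $g$.}
By Eq.~(\ref{Y}), the ratio $\psi(s)=Y(\ell)/g(\kappa\ell)$ satisfies
\begin{equation}
\frac{d\psi}{ds}=y(s)\big[(1+E)\,\psi(s-\theta)-\psi(s)\big].
\label{psi}
\end{equation}
Where $\psi$ equals its running maximum, $d\ln\psi/ds\le y|E|$. Where it equals
its running minimum, $d\ln\psi/ds\ge-y|E|$. Since $y|E|=O(se^{-s/4})$ is
integrable, $\psi$ is bounded above and away from zero. This is the first
statement in Eq.~(\ref{H}).

\medskip\noindent{\it Step 4: the derivative.}
The difference $h(s)=\psi(s-\theta)-\psi(s)$ obeys
\[
h'(s)=y(s-\theta)\,h(s-\theta)-y(s)\,h(s)+O(se^{-s/4}).
\]
Take $s_1$ large, and then $C_2\ge1$ such that $|h|<C_2s^{-1/2}$ on
$[s_1-\theta,s_1]$. At a first point of equality beyond $s_1$,
Eq.~(\ref{ydiff}) and $y\simeq s/\theta$ give
\[
|h|'\le C_2s^{-1/2}\Big[y(s-\theta)\Big(1-\frac\theta s\Big)^{-1/2}-y(s)\Big]
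+O(se^{-s/4})=C_2s^{-1/2}\Big[-\frac12+o(1)\Big].
\]
This lies below the slope $-C_2s^{-3/2}/2$ of the bound, which is a
contradiction. Hence $h\to0$, and Eq.~(\ref{psi}) gives $d\ln\psi/ds=o(y)$.
Therefore $2\ell H'/H\simeq y\simeq(\ln\ell)/\theta$, which is the second
statement in Eq.~(\ref{H}).

\end{document}
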